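\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\du}{\mathsf{u}}
\newcommand{\dU}{\mathsf{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Monodromy of trigonometric KZ equations]{A short computation of the monodromy of trigonometric KZ equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Etingof and Geer expresses the monodromy of the trigonometric
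Knizhnik--Zamolodchikov equations, for any classical r-matrix over an
associative superalgebra, through the Etingof--Kazhdan R-matrix. We give a
short proof in the same generality. The formula printed in their paper has
some factors in the wrong order; we prove the corrected formula and give a
counterexample to the printed one.

The proof shows that the braid which rotates the points around the origin acts
by a cyclic permutation times an exponential. It needs only the
Etingof--Kazhdan twist and Drinfeld's description of the rational KZ monodromy.
\end{abstract}

\maketitle

\section{Introduction}

Fix a unital associative superalgebra $A$ over $\C$, an even solution
$r\in A\otimes A$ of the classical Yang--Baxter equation
\begin{equation}\label{E:CYBE}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0,
\end{equation}
and an even element $s\in A$ with $[s\otimes1+1\otimes s,r]=0$. The
\emph{trigonometric KZ equations} of the triple $(A,r,s)$ are
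\begin{equation}\label{E:tKZ}
\frac{\partial F}{\partial u_k}=\frac{h}{2\pi i}
\Big(\sum_{j\ne k}\mathbf r_{kj}(u_k-u_j)+s^{(k)}\Big)F,
\qquad \mathbf r(u)=\frac{r_{21}e^u+r}{e^u-1},
\end{equation}
where $F(u_1,\dots,u_n)\in A^{\otimes n}[[h]]$. They define a flat connection,
whose monodromy is a representation of the braid group of $n$ points
$z_k=e^{u_k}$ in $\C^*$. Etingof and Geer \cite{EG} computed this
representation in terms of the quantization $R$ of $r$ constructed in
\cite{EK,G}.

The purpose of this paper is to prove their theorem more simply. In a suitable
basis, the ordinary braid generators act by R-matrices, and the braid which
carries the first point around the origin to the last place acts by
\[
v_1\otimes v_2\otimes\dots\otimes v_n\longmapsto
v_2\otimes\dots\otimes v_n\otimes e^{hs}v_1 .
\]
This is the formula of \cite[Theorem 3.2]{EG} once the multiplications in its
first tensor factor are reversed (Corollary \ref{C:T}). A correction is
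unavoidable, since the printed formula fails for $\mathfrak{sl}_2$ and $n=2$
(Remark \ref{R:order}).

The proof in \cite{EG}, outlined again by Gautam and Toledano Laredo in
\cite[Appendix A]{GTL}, realizes solutions as intertwiners from a Verma module
to a completed tensor product with a dual Verma module, and then quantizes the
space of intertwiners. It relies on the functoriality theorem for quantization
of Lie bialgebras, on the identification of the quantized double with the
quantum double, and on a comparison of classical and quantum Verma modules.
None of these is needed here. They are replaced by three observations.
\begin{enumerate}
\item The term $s$ can be produced by twisting \emph{coinvariants} by a
character. Then the only Verma modules that occur are the two which define the
Etingof--Kazhdan twist, and no module has to be quantized.
\item By the definition of the twist, the generating vectors of these two
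modules braid trivially with everything, on the appropriate side.
\item It follows that the rotation acts by the cyclic permutation times an
element $g$ that is independent of $n$. The case $n=1$ gives $g=e^{hs}$.
\end{enumerate}

Section 2 fixes notation and states the results we quote. Section 3 contains
the main theorem and its comparison with \cite{EG}. Section 4 obtains
\eqref{E:tKZ} from the rational KZ equations, and Section 5 computes the
monodromy.

\subsection*{Acknowledgments}
The theorem is due to Etingof and Geer, who trace its non-super case to the
first edition of \cite{ES}. As we recall it, \cite[Appendix A]{GTL} already
amends their formula, and we claim no priority for the correction. The passage
from rational to trigonometric KZ equations through Verma modules is classical
(see \cite{FR} and \cite[\S4]{EG}). From \cite{EG} we also borrow two ideas:
adjoining a derivation and a central element to $\g$ (a double extension, as in
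\cite{MR}), and evaluating the Drinfeld element by setting $n=1$. Coinvariants
were used by \v Severa \cite{S} to simplify the quantization of Lie
bialgebras. The rotation is a familiar generator of the annular braid group
\cite{KP}. No result of \cite{EG} or \cite{GTL} is used below.

\section{Preliminaries}

\subsection{Classical r-matrices}
All spaces are superspaces over $\C$, $\sigma$ is the super flip, and tensor
products over $\C[[h]]$ are $h$-adically completed. We omit the signs dictated
by the sign rule. This is harmless, since each formula below is an identity
between composites of even maps and flips. We write $a^{(k)}$ for $a$ placed in
the $k$th factor, $m$ for multiplication, and $m^{\op}=m\sigma$. For
$r=\sum x_j\otimes y_j$ put
\[
\Omega=r+r_{21},\qquad \rho_r=m(r)=\sum x_jy_j,\qquad
\rho'_r=m^{\op}(r)=\sum y_jx_j .
\]

\begin{lemma}\label{L:rho}
If $r$ satisfies \eqref{E:CYBE}, then $[\rho'_r\otimes1+1\otimes\rho'_r,r]=0$.
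\end{lemma}

\begin{proof}
Let $Z=\sum x_jx_k\otimes y_ky_j$. Applying $m^{\op}\otimes1$ to \eqref{E:CYBE}
gives $[\rho'_r\otimes1,r]=r^2-Z$, and applying $1\otimes m^{\op}$ gives
$[r,1\otimes\rho'_r]=r^2-Z$.
\end{proof}

A \emph{Manin triple} is a finite dimensional Lie superalgebra
$\g=\g_+\oplus\g_-$ with an even nondegenerate invariant supersymmetric form
$(\,,)$, for which $\g_\pm$ are isotropic subalgebras. Its canonical element
$r_\g\in\g_+\otimes\g_-$ satisfies \eqref{E:CYBE}, and the corresponding
$\Omega$ is invariant, so that $m(\Omega)$ is central in $U(\g)$.

Every pair $(A,r)$ comes from a Manin triple \cite[\S5]{EK}, \cite{G}. Namely,
the left and right components of $r$ span Lie subalgebras $\g_+,\g_-\subset A$,
which $r$ puts in duality. Their direct sum $\g$ is a Manin triple, and the two
inclusions define a homomorphism $\pi:U(\g)\to A$ with
$(\pi\otimes\pi)(r_\g)=r$.

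\subsection{The Etingof--Kazhdan twist}
Let $\g$ be a Manin triple. Its \emph{Drinfeld category} consists of
$\g$-modules, with morphisms $\Hom_\g(V,W)[[h]]$, the usual tensor product, the
KZ associator $\Phi$, and the braiding $\beta=\sigma e^{h\Omega/2}$. We leave
associativity morphisms out of formulas, as coherence permits.

Let $M_\pm$ be induced from the trivial $\g_\pm$-module, with generating vector
$1_\pm$. There are $\g$-maps $\iota_\pm:M_\pm\to M_\pm\otimes M_\pm$ and
$\epsilon_\pm:M_\pm\to\C$ sending $1_\pm$ to $1_\pm\otimes1_\pm$ and to $1$. By
the PBW theorem, $P=M_+\otimes M_-$ is a free $U(\g)$-module on
$\one=1_+\otimes1_-$. Define $\delta:P\to P\otimes P$ and
$J\in U(\g)^{\otimes2}[[h]]$ by
\begin{equation}\label{E:J}
\delta=(1\otimes\beta\otimes1)(\iota_+\otimes\iota_-),\qquad
\delta(\one)=J(\one\otimes\one).
\end{equation}
Let $\Delta_0,S_0$ be the usual coproduct and antipode of $U(\g)$.

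\begin{theorem}[{\cite[\S\S2--3]{EK}; \cite{G} for superalgebras}]\label{T:EK}
One has $J\equiv1\bmod h$ and
$\Phi\,(\Delta_0\otimes1)(J)J_{12}=(1\otimes\Delta_0)(J)J_{23}$. With
$Q=m(S_0\otimes1)(J)$, the formulas
\[
\Delta(y)=J^{-1}\Delta_0(y)J,\qquad S(y)=Q^{-1}S_0(y)Q,\qquad
\tilde R=J_{21}^{-1}e^{h\Omega/2}J
\]
make $U(\g)[[h]]$ a quasitriangular Hopf superalgebra $U_h(\g)$, and
$\tilde R=1+hr_\g+O(h^2)$.
\end{theorem}

\begin{remark}\label{R:nat}
The vector $\delta(\one)$ is obtained from
$1_+\otimes1_+\otimes1_-\otimes1_-$ by applying a fixed series in the
$h\Omega_{jk}$ and a flip. So $J$ and $\tilde R$ are defined for any Lie
superalgebra with a splitting into two subalgebras and an even symmetric
invariant tensor $\Omega$. A homomorphism respecting the splitting and $\Omega$
induces maps of the modules $M_\pm$, and therefore takes $J$ to $J$ and
$\tilde R$ to $\tilde R$.
\end{remark}

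\subsection{The rational KZ equations}
These are the equations
\begin{equation}\label{E:KZ}
\frac{\partial\Psi}{\partial z_k}=\frac{h}{2\pi i}
\sum_{0\le j\le n,\ j\ne k}\frac{\Omega_{kj}}{z_k-z_j}\,\Psi,\qquad 0\le k\le n.
\end{equation}
Let $\mu$ be their monodromy at the base point $(0,1,\dots,n)$. It is a
representation of the braid group $B_{n+1}$, whose generator $b_j$
($0\le j<n$) exchanges $z_j$ and $z_{j+1}$ counterclockwise.

\begin{theorem}[{Drinfeld \cite{D}; see \cite[Chapter XIX]{K}}]\label{T:D}
There is a series $G=1+O(h)$ in the $h\Omega_{jk}$, with coefficients
independent of $\g$, such that $G^{-1}\mu\,G$ is the action of $B_{n+1}$ on
left-bracketed tensor products in the Drinfeld category.
\end{theorem}

This depends only on the commutation relations among the $\Omega_{jk}$, so it
applies to superalgebras.

Write $\Delta_0^k,\Delta^k$ for the iterated coproducts with $k$ output
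factors. Put $J^{[1]}=1$ and
$J^{[k+1]}=(\Delta_0^k\otimes1)(J)\,(J^{[k]}\otimes1)$. By Theorem \ref{T:EK},
$J^{[k]}$ conjugates $\Delta_0^k$ to $\Delta^k$, and conjugates the braidings
of the left-bracketed product to the operators
$\check R_j=\sigma_{j,j+1}\tilde R_{j,j+1}$. We will use $n+2$ factors,
numbered $0,\dots,n+1$, with $\mu$ acting on all but the last. The element
$K=(G\otimes1)J^{[n+2]}=1+O(h)$ then satisfies
\begin{equation}\label{E:K}
\Delta_0^{n+2}(y)K=K\Delta^{n+2}(y),\qquad
\mu(b_j)K=K\check R_j\quad(0\le j<n).
\end{equation}

\section{The trigonometric KZ equations and the main results}

\subsection{The braid group of the punctured plane}
Let $\Pi_n$ be the fundamental group of the space of $n$ unordered distinct
points in $\C^*$, based at $(1,\dots,n)$. In a product of loops the right one
is traversed first. Adding the point $z_0=0$ identifies $\Pi_n$ with the
subgroup of $B_{n+1}$ generated by $b_1,\dots,b_{n-1}$ and $X_1=b_0^2$. The loop
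$X_1$ takes $z_1$ once around the origin. We may replace $X_1$ by the
\emph{rotation}
\[
\tau=b_{n-1}\cdots b_1X_1 .
\]
Parallel transport for \eqref{E:tKZ}, followed by the permutation of factors,
defines the monodromy representation
$\theta:\Pi_n\to S_n\ltimes(A^{\otimes n}[[h]])^\times$.

\subsection{The main results}
Let $\g$ and $\pi$ be attached to $(A,r)$ as in Section 2, and let
$R=(\pi\otimes\pi)(\tilde R)$. Let $c=\sigma_{n-1,n}\cdots\sigma_{12}$ be the
cyclic permutation moving the first factor to the last place.

\begin{theorem}\label{T:Main}
For every $(A,r,s)$ and every $n\ge1$, the representation $\theta$ is
conjugate, by an element of $1+hA^{\otimes n}[[h]]$, to the representation
\begin{equation}\label{E:main}
b_j\mapsto\sigma_{j,j+1}R_{j,j+1},\qquad
X_1\mapsto R_{12}^{-1}R_{13}^{-1}\cdots R_{1n}^{-1}\,e^{hs^{(1)}} .
\end{equation}
Equivalently, the $b_j$ act as above and $\tau\mapsto c\,e^{hs^{(1)}}$.
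\end{theorem}

The two forms agree because the first formula sends $b_{n-1}\cdots b_1$ to
$cR_{1n}\cdots R_{12}$.

To pass to the notation of \cite{EG}, let $T=(1\otimes S)(\tilde R)$, and
consider the Drinfeld elements $\du=m^{\op}(T)$ and $\dU=m(T)$. We recall the
standard identities \cite[Chapter VIII]{K}
\[
(S\otimes1)(\tilde R)=\tilde R^{-1},\qquad (S\otimes S)(\tilde R)=\tilde R,\qquad
S^2(y)=\du y\du^{-1}.
\]
They imply
\begin{equation}\label{E:T}
\dU=S(\du),\qquad \du^{(1)}T=\tilde R^{-1}\du^{(1)} .
\end{equation}

\begin{proposition}\label{P:U}
For any Manin triple, $\du=e^{-h\rho'_r}$ and $\dU=e^{-h\rho_r}$, where $r=r_\g$.
\end{proposition}

The theorem and the proposition are proved in Section 5.

\begin{corollary}\label{C:T}
In the representation \eqref{E:main}, $X_1$ acts by
\[
\pi^{\otimes n}\big(m^{\op}_{01}(T_{01}\cdots T_{0n})\big)\;
e^{h(s+\rho'_r)^{(1)}} .
\]
\end{corollary}

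\begin{proof}
By \eqref{E:T},
\[
m_{01}^{\op}(T_{01}\cdots T_{0n})=\du^{(1)}T_{12}\cdots T_{1n}
=\tilde R_{12}^{-1}\cdots\tilde R_{1n}^{-1}\du^{(1)}.
\]
Now use $\du=e^{-h\rho'_r}$ and $[s,\rho'_r]=0$. The last equality is the image
of $[s\otimes1+1\otimes s,r]=0$ under $m^{\op}$.
\end{proof}

\begin{remark}\label{R:order}
Theorem 3.2 of \cite{EG} has the same formula for $b_j$, and
\begin{equation}\label{E:printed}
X_1\mapsto e^{h(s+\rho_r)^{(1)}}\,\pi^{\otimes n}\big(m_{01}(T_{01}\cdots T_{0n})\big).
\end{equation}
Thus it has $m$ and $\rho_r=m(r)$ where Corollary \ref{C:T} has $m^{\op}$ and
$\rho'_r=m^{\op}(r)$, and the exponential stands on the other side. For $n=1$
the two formulas agree, by Proposition \ref{P:U}. For $n=2$,
\eqref{E:printed} is false in general, as we now check.

Take $s=0$, so that $\theta(\tau^2)=1$ by Theorem \ref{T:Main}. (This is also
clear directly: $\tau^2$ turns both points once around the origin, and
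$\mathbf r_{12}(u)+\mathbf r_{21}(-u)=0$.) Since $\du\dU=e^{-hm(\Omega)}$ is
central, \eqref{E:T} gives
$m_{01}(T_{02}T_{01})=T\dU^{(1)}=\dU^{(1)}\tilde R^{-1}$. Since
$T=1-hr_\g+O(h^2)$, formula \eqref{E:printed} therefore reads
\[
X_1\mapsto R^{-1}+h^2E+O(h^3),\qquad
E=m_{01}[r_{01},r_{02}]=\sum[x_j,x_k]\,y_j\otimes y_k .
\]
It sends $\tau^2=(b_1X_1)^2$ to $1+h^2(E+E_{21})+O(h^3)$. For
$A=U(\mathfrak{sl}_2)$ and
$r=\mathsf e\otimes\mathsf f+\frac14\mathsf h\otimes\mathsf h$ we find
$E=\frac12(\mathsf{eh}\otimes\mathsf f-\mathsf{ef}\otimes\mathsf h)$, and
$E+E_{21}\ne0$ by the PBW theorem. The discrepancy enters in the proof of
\cite[Lemma 5.5]{EG}, where $R_{10}R_{01}$ is expanded as $R_{01}R_{10}$.
\end{remark}

\section{Reduction to the rational KZ equations}

Let $\dd$ be a Manin triple and $\omega:\dd\to\C$ a character, extended to an
algebra homomorphism on $U(\dd)[[h]]$. Put
\[
s_\omega=(1\otimes\omega)(r_\dd)-\rho'_{r_\dd}\in U(\dd).
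\]
Then $[s_\omega\otimes1+1\otimes s_\omega,r_\dd]=0$. For the first summand this
follows by applying $1\otimes1\otimes\omega$ to \eqref{E:CYBE}, and for the
second it is Lemma \ref{L:rho}. We first show that it suffices to treat the
triples $(U(\dd),r_\dd,s_\omega)$.

\begin{proposition}\label{P:ext}
For every $(A,r,s)$ there are a Manin triple $\dd$, a character $\omega$, and a
homomorphism $U(\dd)\to A$ taking $r_\dd$, $s_\omega$, $\tilde R_\dd$ to $r$,
$s$, $R$.
\end{proposition}

\begin{proof}
Let $t=s+\rho'_r$. By Lemma \ref{L:rho}, $[t\otimes1+1\otimes t,r]=0$, so
$\ad t$ preserves the subalgebras $\g_\pm\subset A$ and the pairing between
them. These data determine the bracket of $\g$. Hence we get an even skew
derivation $D$ of $\g$ which preserves $\g_\pm$ and satisfies
$\pi(Dx)=[t,\pi(x)]$.

Form $\dd$ by adjoining to $\g$ two commuting even elements $t_\pm$ and two
central even elements $t_\pm^*$, with
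\[
[t_\pm,x]=Dx,\qquad [x,y]_\dd=[x,y]_\g+(Dx,y)(t_+^*+t_-^*)\qquad(x,y\in\g).
\]
The Jacobi identity holds because $(Dx,y)$ is a $D$-invariant $2$-cocycle on
$\g$. Extend the form by $(t_\pm,t_\pm^*)=1$, all other new pairings being
zero. It remains invariant, since
$([t_\pm,x],y)=(Dx,y)=(t_\pm,[x,y]_\dd)$. The isotropic subspaces
$\dd_\pm=\g_\pm\oplus\C t_\pm\oplus\C t_\mp^*$ are subalgebras, since $(Dx,y)$
vanishes on each of $\g_\pm$. So $\dd$ is a Manin triple, and
\[
r_\dd=r_\g+t_+\otimes t_+^*+t_-^*\otimes t_- .
\]
Let $\omega(t_\pm^*)=\pm1$, and let $\omega$ vanish on $\g$ and $t_\pm$. It
kills $[\dd,\dd]\subset\g\oplus\C(t_+^*+t_-^*)$, so it is a character, and
$s_\omega=t_+-\rho'_{r_\dd}$.

The quotient $\bar\dd$ of $\dd$ by the elements $t_\pm^*$ is
$\g\rtimes(\C t_+\oplus\C t_-)$. Extend $\pi$ to $U(\bar\dd)$ by
$t_\pm\mapsto t$. The composite $U(\dd)\to U(\bar\dd)\to A$ takes $r_\dd$ to $r$
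and $s_\omega$ to $t-\rho'_r=s$. Finally, Remark \ref{R:nat}, applied to
$\dd\to\bar\dd\leftarrow\g$, shows that $\tilde R_\dd$ and $\tilde R_\g$ have the
same image in $U(\bar\dd)^{\otimes2}[[h]]$.
\end{proof}

From now on we fix any pair $(\dd,\omega)$ and take $A=U(\dd)$, $r=r_\dd$,
$s=s_\omega$. The objects of Section 2 now refer to $\dd$. Let $V=A$ be the
left regular module, and let
\[
W=M_+\otimes V^{\otimes n}\otimes M_- ,
\]
with factors numbered $0,\dots,n+1$. Since $M_+\otimes M_-$ is free on $\one$,
the diagonal action gives a bijection $U(\dd)\otimes V^{\otimes n}\to W$,
$y\otimes v\mapsto y(1_+\otimes v\otimes1_-)$. Hence there is a unique linear
map $W\to V^{\otimes n}$, $w\mapsto[w]$, such that
\begin{equation}\label{E:coinv}
[1_+\otimes v\otimes1_-]=v,\qquad [xw]=\omega(x)[w]\quad(x\in\dd).
\end{equation}

\begin{proposition}\label{P:KZ}
For $\gamma\in\Pi_n$ and $w\in W[[h]]$ one has
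$[\mu(\gamma)w]=\theta(\gamma)[w]$.
\end{proposition}

\begin{proof}
An operator commuting with $\dd$ descends along $w\mapsto[w]$, and can be
computed on the vectors $w=1_+\otimes v\otimes1_-$. For $1\le j,k\le n$, the
operators $\Omega_{jk}$ and $\sigma_{jk}$ descend to themselves.

Consider $\Omega_{k0}=r_{k0}+r_{0k}$. The term $r_{0k}$ kills $w$, because
$\dd_+1_+=0$. For $y\in\dd_-$ we have $y1_-=0$, so \eqref{E:coinv} gives
\[
[y1_+\otimes v\otimes1_-]=\Big(\omega(y)-\sum_{j=1}^ny^{(j)}\Big)v .
\]
Writing $r=\sum x_l\otimes y_l$, we obtain
\[
[\Omega_{k0}w]=\sum_l\Big(\omega(y_l)-\sum_{j=1}^ny_l^{(j)}\Big)x_l^{(k)}v
=\Big(s^{(k)}-\sum_{j\ne0,k}r_{kj}\Big)v .
\]
So if $\Psi$ is a $W[[h]]$-valued solution of \eqref{E:KZ}, restricted to
$z_0=0$, then
\[
z_k\frac{\partial[\Psi]}{\partial z_k}=\frac h{2\pi i}
\Big(s^{(k)}+\sum_{j\ne0,k}\Big(\frac{z_k\Omega_{kj}}{z_k-z_j}-r_{kj}\Big)\Big)[\Psi].
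\]
The inner bracket is
$(z_kr_{jk}+z_jr_{kj})/(z_k-z_j)=\mathbf r_{kj}(u_k-u_j)$. Thus $[\Psi]$ solves
\eqref{E:tKZ}, and the claim follows.
\end{proof}

\section{Computation of the monodromy}

\begin{lemma}\label{L:vac}
For any vector $v$ in any $\dd$-module,
\[
\tilde R(1_+\otimes v)=1_+\otimes v,\qquad \tilde R(v\otimes1_-)=v\otimes1_- .
\]
\end{lemma}

\begin{proof}
Since $P$ is free on $\one$, we may take $v=\one\in P$. Let
$\pr_+=1\otimes\epsilon_-:P\to M_+$ and $\pr_-=\epsilon_+\otimes1:P\to M_-$.
From \eqref{E:J} and the naturality of the braiding,
\begin{align*}
(\pr_+\otimes1)\delta&=\iota_+\otimes1,&
(1\otimes\pr_+)\delta&=(1\otimes\beta)(\iota_+\otimes1),\\
(1\otimes\pr_-)\delta&=1\otimes\iota_-,&
(\pr_-\otimes1)\delta&=(\beta\otimes1)(1\otimes\iota_-).
\end{align*}
Also $\beta\iota_\pm=\iota_\pm$, because $\Omega(1_\pm\otimes1_\pm)=0$. By the
hexagon axioms, $\beta_{M_+,P}=(1\otimes\beta)(\beta\otimes1)$ and
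$\beta_{P,M_-}=(\beta\otimes1)(1\otimes\beta)$. Therefore
\[
\beta_{M_+,P}(\pr_+\otimes1)\delta=(1\otimes\pr_+)\delta,\qquad
\beta_{P,M_-}(1\otimes\pr_-)\delta=(\pr_-\otimes1)\delta .
\]
Evaluated at $\one$, these say that $e^{h\Omega/2}J$ and $J_{21}$ agree on
$1_+\otimes\one$ and on $\one\otimes1_-$. As
$\tilde R=J_{21}^{-1}e^{h\Omega/2}J$, this is the assertion.
\end{proof}

For $w\in W[[h]]$ put $\langle w\rangle=[Kw]$. By \eqref{E:K}, \eqref{E:coinv}
and Proposition \ref{P:KZ},
\begin{equation}\label{E:bracket}
\langle\Delta^{n+2}(y)w\rangle=\omega(y)\langle w\rangle,\qquad
\langle\check R(\gamma)w\rangle=\theta(\gamma)\langle w\rangle
\end{equation}
for $y\in U_h(\dd)$ and $\gamma\in\Pi_n$, where $\check R(\gamma)$ is the image
of $\gamma$ under $b_j\mapsto\check R_j$. The map
$v\mapsto\langle1_+\otimes v\otimes1_-\rangle$ commutes with right
multiplication by $A^{\otimes n}$ and is the identity modulo $h$. So
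\[
\langle1_+\otimes v\otimes1_-\rangle=\kappa_nv
\quad\text{for some }\kappa_n\in1+hA^{\otimes n}[[h]].
\]
Write $\tilde R=\sum p_j\otimes q_j$ and $\Delta(q)=\sum q'\otimes q''$, and set
\[
g=\sum\omega(q_j')\,S(q_j'')\,p_j\in U_h(\dd).
\]
This element does not depend on $n$.

\begin{proposition}\label{P:rot}
One has $\theta(b_j)\kappa_n=\kappa_n\check R_j$ for $1\le j<n$, and
$\theta(\tau)\kappa_n=\kappa_n\,c\,g^{(1)}$.
\end{proposition}

\begin{proof}
The first formula is immediate from \eqref{E:bracket}. For the second, write
\[
\check R(\tau)=\check R_n^{-1}\,(\check R_n\cdots\check R_1\check R_0)\,\check R_0 ,
\]
where each $\check R_j$ is viewed as a map between tensor products of the same
modules in different orders. Let $v_1\in V$ and $v\in V^{\otimes(n-1)}$. Put
$w=1_+\otimes v\otimes1_-$, a vector of the module
$W'=M_+\otimes V^{\otimes(n-1)}\otimes M_-$, on which $U_h(\dd)$ acts through
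$\Delta^{n+1}$. We apply the three factors in turn to
$1_+\otimes v_1\otimes v\otimes1_-$.

By Lemma \ref{L:vac}, $\check R_0$ sends this vector to $v_1\otimes w$.

By the identity $(1\otimes\Delta)(\tilde R)=\tilde R_{13}\tilde R_{12}$, the
middle factor is the braiding $\sigma\tilde R:V\otimes W'\to W'\otimes V$. It
sends $v_1\otimes w$ to $\sum q_jw\otimes p_jv_1$.

The map $f(\xi)=\langle\check R_n^{-1}\xi\rangle$ on $(W'\otimes V)[[h]]$
satisfies $f(\Delta(y)\xi)=\omega(y)f(\xi)$, by \eqref{E:bracket} and because
$\check R_n$ is a morphism of $U_h(\dd)$-modules. In any Hopf superalgebra,
$q\otimes1=\sum\Delta(q')(1\otimes S(q''))$. Hence
\[
\theta(\tau)\kappa_n(v_1\otimes v)=f\Big(\sum q_jw\otimes p_jv_1\Big)
=f(w\otimes gv_1).
\]
By Lemma \ref{L:vac} again,
$\check R_n^{-1}(w\otimes gv_1)=1_+\otimes v\otimes gv_1\otimes1_-$. So the
right side is $\kappa_n(v\otimes gv_1)$.
\end{proof}

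\begin{lemma}\label{L:g}
One has $g=e^{hs}$.
\end{lemma}

\begin{proof}
For $n=1$, equation \eqref{E:tKZ} is $F'=\frac h{2\pi i}sF$ and $\tau=X_1$. So
Proposition \ref{P:rot} gives $e^{hs}\kappa_1=\kappa_1g$. It remains to see that
$s$ commutes with $\kappa_1$.

Since $\rho'_r=\frac12m(\Omega)-\frac12\sum[x_l,y_l]$, the element $s$ differs
from an even element of $\dd$ by a central one. Thus $e^{\lambda\ad s}$, for
$\lambda\in\C$, is an automorphism of $\dd$ preserving $\omega$. It also
preserves $r$, and hence $\dd_\pm$ and $\Omega$. By Remark \ref{R:nat} it fixes
$J$, and so it fixes $K$. It acts on $W$ fixing $1_+\otimes1\otimes1_-$, and it
commutes with the map characterized by \eqref{E:coinv}. It therefore fixes
$\kappa_1=[K(1_+\otimes1\otimes1_-)]$. Differentiating in $\lambda$ gives
$[s,\kappa_1]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Proposition \ref{P:rot} and Lemma \ref{L:g} prove the formulas for $b_j$ and
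$\tau$ for the triple $(U(\dd),r_\dd,s_\omega)$, with $\tilde R_\dd$ in the role
of $R$. Apply the homomorphism of Proposition \ref{P:ext}. It carries the
equations, and hence the monodromy, of this triple to those of the given triple
$(A,r,s)$, and it carries $\tilde R_\dd$ to $R$. The image of $\kappa_n$ is the
required conjugating element.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:U}]
Take $\dd=\g$ and let $\omega$ be the trivial character. Then $g=\du$ and
$s=-\rho'_r$, so Lemma \ref{L:g} says that $\du=e^{-h\rho'_r}$. The proof of that
lemma shows that $e^{\lambda\ad\rho'_r}$ fixes $J$, and hence $Q$. So $Q$
commutes with $\rho'_r$, and with $\rho_r=m(\Omega)-\rho'_r$. Therefore
$S(\rho'_r)=Q^{-1}\rho_rQ=\rho_r$, and $\dU=S(\du)=e^{-h\rho_r}$.
\end{proof}

\end{document}
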